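\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{a4wide,amssymb}

\title[Minimal surfaces in $\RH^4$]{The moduli space of equivariant minimal surfaces in $\RH^4$ via slope stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ct}{\mathbb{C}^\times}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RH}{\mathbb{RH}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caE}{\mathcal{E}}
\newcommand{\caF}{\mathcal{F}}
\newcommand{\caH}{\mathcal{H}}
\newcommand{\caM}{\mathcal{M}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caP}{\mathcal{P}}
\newcommand{\caR}{\mathcal{R}}
\newcommand{\caT}{\mathcal{T}}
\newcommand{\caU}{\mathcal{U}}
\newcommand{\caV}{\mathcal{V}}
\newcommand{\caW}{\mathcal{W}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\tr}{\operatorname{tr}}
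\newcommand{\dat}{\operatorname{dat}}
\newcommand{\h}[2]{\langle{#1},{#2}\rangle}
\newcommand{\II}{\mathrm{I\! I}}
\newcommand{\bz}{{\bar z}}
\newcommand{\bpartial}{{\bar\partial}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Loftin and McIntosh that the linearly full equivariant minimal surfaces of
genus $g$ in $\RH^4$ form a complex manifold of dimension $10(g-1)$, whose $4g-5$ components are distinguished by the Euler
number of the normal bundle. The components are found from the ordinary slope stability of one Higgs bundle of rank five.
The manifold structure comes from an explicit left inverse to the parametrisation, so that no deformation theory of
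Higgs bundles is needed.
\end{abstract}

\maketitle

\section{Introduction}

This article concerns minimal immersions $f:\caD\to\RH^4$ of the Poincar\'e disc which are periodic under the fundamental
group of a closed oriented surface $\Sigma$ of genus $g\geq 2$. The group acts on $\caD$ through a Fuchsian representation $c$,
and on $\RH^4$ through a representation $\rho$ into $G=SO_0(4,1)$. When $\rho$ is irreducible the pair $(c,\rho)$ determines $f$.
The congruence classes of such immersions therefore form a subset $\caM(\Sigma,\RH^4)$ of $\caT_g\times\caR^*$, where $\caT_g$ is
Teichm\"uller space and $\caR^*$ is the manifold of conjugacy classes of irreducible representations.

Our purpose is to give a simpler proof of the following theorem of Loftin \& McIntosh \cite[Thms 1.1 \& 4.4]{LofM}.

\begin{thm}\label{thm:main}
The set $\caM(\Sigma,\RH^4)$ is a smoothly embedded submanifold of $\caT_g\times\caR^*$, and it carries a compatible complex
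structure of complex dimension $10(g-1)$. Its connected components are the $4g-5$ sets $\caM_l(\Sigma,\RH^4)$, $|l|<2(g-1)$,
where $\caM_l(\Sigma,\RH^4)$ is the set of all linearly full equivariant minimal immersions with normal Euler number
$\chi(T\Sigma^\perp)=l$.
\end{thm}

We keep the parameters introduced in \cite{LofM}. These are the conformal structure, the normal bundle regarded as a holomorphic
line bundle $L$, and the Dolbeault class $\xi$ of the second fundamental form. Together they define a Higgs bundle, and two things
must then be shown: that the admissible parameters with $\deg L=l$ form a connected set, non-empty exactly when
$|l|<2(g-1)$, and that the parametrisation is an embedding.

In \cite{LofM} the first of these rests on the theory of $SO_0(n,1)$-Higgs bundles of Aparicio \& Garc\'ia-Prada \cite{ApaG}.
Stability and indecomposability are examined separately, as are the cases $l=0$ and $l\neq 0$, and the latter case uses the
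results of Lange \& Narasimhan \cite{LanN} on maximal subbundles. The second is approached by computing the kernel of the
differential modulo gauge transformations. That argument also needs to know that $\caM(\Sigma,\RH^4)$ is non-singular, as McIntosh
later pointed out. He supplied this in \cite[\S 3]{McI}, by a hypercohomology calculation on the universal Higgs bundle moduli
space of \cite{AleC}.

None of this machinery is used below. Two observations take its place.

The first is that, because five is odd, the admissible parameters are exactly those whose rank five Higgs bundle is stable in the
ordinary sense. This bundle is self-dual, so only subbundles of rank at most two need to be tested. The outcome is a single
criterion, valid for every $l$ (Lemma \ref{lem:stab}). For $|l|<2(g-1)$ it excludes a family of linear subspaces of codimension
$3g-3$ which depends on at most $2g-3$ parameters. This gives existence and connectedness together.

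The second is that the formula for $(L,\xi)$ makes sense for every equivariant immersion, minimal or not. Applied to harmonic maps,
it extends the inverse of the parametrisation smoothly to an open subset of $\caT_g\times\caR^*$. A smooth map with a smooth left
inverse is an embedding, so the non-singularity of $\caM(\Sigma,\RH^4)$ is a consequence of the argument rather than an input.

Apart from classical facts about character varieties, analytic sets and families of Riemann surfaces, we quote only Corlette's
theorem and the Hitchin--Simpson theorem for vector bundles. The correspondence in \S\ref{sec:Higgs} is that of \cite[\S 2]{LofM},
and we prove it again in the form we need; the same rank five bundle is used by Bronstein \cite{Bro}. Extracting a real structure
from the uniqueness of the harmonic metric is a device of Hitchin \cite{Hit87,Hit92}. Passing from a subbundle to its orthogonal
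is standard for orthogonal bundles, and the dimension count in Lemma \ref{lem:count} is the elementary idea behind the secant
varieties of \cite{LanN}. The appendix applies the implicit function theorem in the manner of Eells \& Lemaire \cite{EelL}.
More general results on smooth dependence can be found in \cite{ColTW,Tos}.

\section{Minimal surfaces and rank five Higgs bundles.}\label{sec:Higgs}

\subsection{The moduli space.}
Let $\h{\ }{\ }$ be the Lorentz form on $\R^{4,1}$, extended complex bilinearly when necessary. We take $\RH^4$ to be the upper
sheet of $\h{v}{v}=-1$, with a fixed orientation. A Fuchsian representation $c$, always assumed compatible with the orientation
of $\Sigma$, gives a marked Riemann surface $\Sigma_c$ with universal cover $\caD$ and canonical bundle $K$. A map
$f:\caD\to\RH^4$ is \emph{equivariant} if $f\circ c(\gamma)=\rho(\gamma)\circ f$ for all $\gamma\in\pi_1\Sigma$. By a minimal
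immersion we mean a conformal harmonic map without branch points. The moduli space $\caM=\caM(\Sigma,\RH^4)$ consists of the
equivariant minimal immersions $(f,c,\rho)$ for which $\rho$ is irreducible on $\R^{4,1}$, modulo the action of
$\Isom^+(\caD)\times G$.

Such a $\rho$ is also irreducible on $\C^5$. Otherwise a proper non-zero invariant subspace $U$ would satisfy
$U\oplus\bar U=\C^5$, which is impossible in odd dimension. In particular $\rho$ is reductive with trivial centraliser in $G$.
Hence $\caR^*$ is a smooth manifold, over which the irreducible representations form a principal $G$-bundle \cite{Gol,JohM}.
By Corlette's theorem \cite{Cor}, for every $c$ and every irreducible $\rho$ there is exactly one equivariant harmonic map.
This is how $\caM$ is regarded as a subspace of $\caT_g\times\caR^*$.

An immersion is \emph{linearly full} if it lies in no proper totally geodesic subspace, that is, if its image spans $\R^{4,1}$.

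\begin{lem}\label{lem:full}
For an equivariant minimal immersion, irreducibility of $\rho$ is equivalent to linear fullness of $f$.
\end{lem}
\begin{proof}
The span of $f(\caD)$ is invariant, so irreducibility implies fullness. Conversely, let $U$ be a proper non-zero invariant
subspace. In the induced metric minimality reads $\Delta f=2f$.

If $U$ is degenerate then $U\cap U^\perp$ is an invariant null line $\R v$, and we may suppose $u=\h{f}{v}>0$. The component of $v$
orthogonal to $f$ has length $u$, so $|du|\leq u$ and $\Delta\log u=2-|du|^2/u^2\geq 1$. Since $d\log u$ descends to $\Sigma$, this
contradicts Stokes' theorem.

So one of $U,U^\perp$ is positive definite. Let $p$ be the orthogonal projection of $f$ onto it. Then $|p|^2$ descends to $\Sigma$
and $\Delta|p|^2\geq 4|p|^2$. Integration gives $p=0$, so $f$ is not linearly full.
\end{proof}

\subsection{Holomorphic data.}
For a holomorphic line bundle $L$ over $\Sigma_c$ we write $W=L\oplus L^{-1}$. Let $Q_W$ be the symmetric form on $W$ for which the
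two summands are isotropic and dually paired. We use it to identify $W$ with $W^*$.

\begin{defn}
A \emph{datum} is a triple $(c,L,\xi)$ with
\[
\xi=(\xi_1,\xi_2)\in H^1(K^{-1}W)=H^1(K^{-1}L)\oplus H^1(K^{-1}L^{-1}).
\]
Two data over the same marked Riemann surface are \emph{isomorphic} if some isomorphism $L\to L'$ carries $\xi$ to $\xi'$.
\end{defn}

To build a Higgs bundle from a datum, take the smooth bundle $V=K^{-1}\oplus W\oplus K$ with the form
\[
Q\big((a,w,b),(a',w',b')\big)=ab'+a'b+Q_W(w,w'),
\]
and let $\phi$ be the inclusion $K^{-1}\to V$, viewed as a $V$-valued $(1,0)$-form. For $\eta\in K^{-1}W$ put
\[
n_\eta(a,w,b)=(-Q_W(\eta,w),\,b\eta,\,0).
\]
These endomorphisms are $Q$-skew, annihilate $\phi$ and commute with one another. Choose $\beta\in\caE^{0,1}(K^{-1}W)$
representing $\xi$ and give $V$ the holomorphic structure $\bpartial_\beta=\bpartial+n_\beta$. Then $Q$ and $\phi$ are
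holomorphic. The choice of $\beta$ is immaterial, because
$e^{-n_\eta}\circ\bpartial_\beta\circ e^{n_\eta}=\bpartial_{\beta+\bpartial\eta}$.

The holomorphic subbundle $A=(\im\phi)^\perp$ is an extension
\begin{equation}\label{eq:A}
0\to K^{-1}\stackrel{\phi}{\to}A\to W\to 0
\end{equation}
with class $-\xi$. So the datum can be recovered, up to isomorphism, from $(V,Q,\phi)$ together with the choice of $L$ among the
two isotropic line subbundles of $A/\im\phi$.

Finally, let $e$ be the unit section of the trivial bundle $\caO$ and set
\begin{equation}\label{eq:E}
E=V\oplus\caO,\qquad \Phi(v+te)=t\phi+Q(\phi,v)e.
\end{equation}
The Higgs field $\Phi$ is nilpotent, and it is symmetric for $Q_E=Q\oplus 1$. The bundle $\det E$ has an evident trivialisation,
in which $|\det Q_E|=1$. We call the datum \emph{stable} when $(E,\Phi)$ is stable in the usual sense: every proper non-zero
$\Phi$-invariant holomorphic subbundle has negative degree.

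A Hermitian metric $h$ on a Higgs bundle, with Chern connection $\nabla$, is \emph{harmonic} if $F_\nabla+[\Phi,\Phi^*]=0$.
Equivalently, $D=\nabla+\Phi+\Phi^*$ is flat.

\begin{thm}[Hitchin \cite{Hit87}, Simpson \cite{Sim88,Sim92}]\label{thm:HS}
A Higgs bundle of degree zero over a compact Riemann surface is stable if and only if it has a harmonic metric for which $D$ has
irreducible holonomy. In that case the harmonic metric is unique up to a constant factor.
\end{thm}

For \eqref{eq:E} the induced metric on $\det E=\caO$ is flat, hence constant, and we fix the factor by requiring $\det h=1$.

\subsection{The datum of an immersion.}
Let $(f,c,\rho)$ be any equivariant immersion, \emph{not necessarily conformal or harmonic}. Its normal bundle $T\Sigma^\perp$ is an
oriented Euclidean plane bundle over $\Sigma_c$. Rotation through a right angle is parallel, and splits the complexification as
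$W=L\oplus L^{-1}$, where $L$ is the $i$-eigenbundle and $Q_W$ is the complexified metric. The normal connection makes $L$
holomorphic, and
\begin{equation}\label{eq:deg}
\deg L=\chi(T\Sigma^\perp).
\end{equation}
The second fundamental form $\II$ defines an element of $\caE^{0,1}(K^{-1}W)$, given in any local coordinate $z$ on $\Sigma_c$ by
\begin{equation}\label{eq:beta}
\beta=\lambda^{-1}\,\II(\partial_\bz,\partial_\bz)\;\partial_z\otimes d\bz,\qquad \lambda=\h{f_z}{f_\bz}>0.
\end{equation}
We put $\dat(f)=(c,L,[\beta])$.

\begin{prop}\label{prop:bij}
The map $\dat$ is a bijection from $\caM$ to the set of isomorphism classes of stable data.
\end{prop}
\begin{proof}
Let $f$ be an equivariant minimal immersion, and let $\nabla$ be the pullback of the Levi-Civita connection. Since $f$ is harmonic
and conformal we have, for any section $w$ of $W$,
\[
\nabla_\bz f_z=0,\qquad
\nabla_\bz(\lambda^{-1}f_\bz)=\lambda^{-1}\II(\partial_\bz,\partial_\bz),\qquad
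\nabla_\bz w=\nabla^\perp_\bz w-\lambda^{-1}\h{w}{\II(\partial_\bz,\partial_\bz)}f_z.
\]
Thus $\partial_z\mapsto f_z$, $w\mapsto w$, $dz\mapsto\lambda^{-1}f_\bz$ is an isomorphism over $\Sigma_c$,
\begin{equation}\label{eq:iso}
(V,\bpartial_\beta,Q,\phi)\simeq (f^*T^\C\RH^4,\nabla^{0,1},\h{\ }{\ },\partial f).
\end{equation}
Sending $e$ to $f$ now identifies $E$ with the flat bundle $\caD\times_\rho\C^5$. By the Gauss formula for the hyperboloid, the flat
connection is
\begin{equation}\label{eq:D}
D(v+te)=\nabla v+dt\,e+t\psi+Q(\psi,v)e,\qquad \psi=\phi+\bar\phi.
\end{equation}
Here $Q_E$ is positive definite on real vectors, so $h(x,y)=Q_E(x,\bar y)$ is a Hermitian metric with $\det h=1$, and
\eqref{eq:D} says that $D=\nabla+\Phi+\Phi^*$ for this metric. So $h$ is harmonic. If $\rho$ is irreducible then $\dat(f)$ is
stable by Theorem \ref{thm:HS}.

Conversely, take a stable datum and its harmonic metric $h$. Harmonicity is unaffected by changing the sign of $\Phi$ and is
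inherited by the dual bundle. The involution $1_V\oplus(-1)$ takes $\Phi$ to $-\Phi$, and $Q_E:E\to E^*$ takes $\Phi$ to its
transpose. By uniqueness both maps are isometries. It follows that $e$ is a parallel unit section orthogonal to $V$, and that
$Q_E$ is parallel. In a unitary frame the matrix of $Q_E$ is symmetric and unitary. Therefore the equation $h(x,y)=Q_E(x,\bar y)$
defines a $\nabla$-parallel real structure on $E$, for which $\bar e=e$ and $\Phi^*=\bar\Phi$.

The flat connection $D$ is then given by \eqref{eq:D}. So it preserves the real subbundle $E_\R$ and the Lorentz form $Q\oplus(-1)$.
Choose a flat isometric trivialisation $E_\R\simeq\R^{4,1}$ over $\caD$ which takes $e$ into the upper sheet. Then $e$ becomes an
equivariant map $f:\caD\to\RH^4$, with $f^*T^\C\RH^4=V$, Levi-Civita connection $\nabla$, and $\partial f=\phi$. Since $\phi$ is
holomorphic, isotropic and nowhere zero, $f$ is a minimal immersion.

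Its complexified normal bundle projects isometrically onto $A/\im\phi=W$. Orient the normal bundle so that $L$ is the
$i$-eigenbundle. This orients $E_\R$ over $\Sigma$, and we require the trivialisation to respect orientations. It is then unique
up to $G$, and the holonomy $\rho$ lies in $G$. By Theorem \ref{thm:HS} $\rho$ is irreducible, so we have a point of $\caM$.

By \eqref{eq:iso} and the remark following \eqref{eq:A}, $\dat(f)$ is isomorphic to the datum we started from. If instead we start
from a point of $\caM$, uniqueness of $h$ shows that the second construction returns its flat bundle, real structure, orientation
and section $f$. So the two constructions are mutually inverse.
\end{proof}

\section{The stable data.}

We now decide which data are stable. Throughout, $l=\deg L$.

\begin{lem}\label{lem:stab}
A datum is stable if and only if $|l|<2(g-1)$ and no line bundle of degree zero admits a non-zero holomorphic map to $A$.
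\end{lem}
\begin{proof}
From \eqref{eq:E} we read off
\[
\ker\Phi=A,\qquad \ker\Phi^2=A\oplus\caO,\qquad \Phi(A\oplus\caO)=\im\phi\otimes K.
\]
In particular every subbundle of $A$ is invariant. The preimages of $L^{\pm1}$ in $A$ have degrees $\pm l-2(g-1)$, and the image of a
non-zero map from a line bundle of degree zero generates a subbundle of non-negative degree. So both conditions are necessary.

Now assume both conditions, and suppose that $F$ is a proper non-zero invariant subbundle with $\deg F\geq 0$. Its $Q_E$-orthogonal
$F^\perp\simeq(E/F)^*$ is invariant and has the same degree. We may therefore assume that $F$ has rank at most two. As $\Phi$ is
nilpotent, this forces $F\subset\ker\Phi^2=A\oplus\caO$.

If $F$ contains $\im\phi\simeq K^{-1}$, then $F/\im\phi$ is zero or a line subbundle of $L\oplus L^{-1}\oplus\caO$. This gives
$\deg F\leq |l|-2(g-1)<0$, a contradiction.

Otherwise $F\cap\im\phi=0$ as sheaves. Then $\Phi(F)=0$, so $F\subset A$, and $F\to W$ is an injection of sheaves. If $F$ has rank
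two this injection is an isomorphism, since $\deg F\geq0=\deg W$, and so $F$ has a line subbundle of degree $|l|$. Whatever the rank
of $F$, we have found a line subbundle of $A$ of non-negative degree. It has an invertible subsheaf of degree zero, which is again
a contradiction.
\end{proof}

When $|l|<2(g-1)$, Serre duality and Riemann--Roch give
\begin{equation}\label{eq:RR}
H^1(K^{-1}W)=H^0(K^2W)^*,\qquad h^0(K^2L^{\pm1})=3(g-1)\pm l.
\end{equation}
So $\xi$ ranges over a vector space of dimension $6(g-1)$.

\begin{lem}\label{lem:count}
Fix $c$ and $L$ with $|l|<2(g-1)$. The classes $\xi$ for which $(c,L,\xi)$ is not stable form a closed analytic subset of
$H^1(K^{-1}W)$ of codimension at least $g$. Consequently the stable classes form a non-empty connected set.
\end{lem}
\begin{proof}
Let $M$ be a line bundle of degree zero. It has no non-zero map to $K^{-1}$, so every non-zero map $M\to A$ is the lift of a non-zero
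map $s:M\to W$. Such an $s$ lifts exactly when the pullback of \eqref{eq:A} by $s$ splits, that is, when $\xi$ has zero image in
$H^1(K^{-1}M^{-1})=H^0(K^2M)^*$. By Lemma \ref{lem:stab}, then, $\xi$ fails to be stable exactly when it annihilates one of the
subspaces
\[
P_s=s\cdot H^0(K^2M)\subset H^0(K^2W),\qquad \dim P_s=3g-3.
\]
By symmetry we may assume $l\geq 0$. These subspaces are parametrised holomorphically by a compact complex manifold $S$, as follows.
\begin{enumerate}
\item If $l>0$ then $s$ maps into $L$, and $P_s=H^0(K^2L(-Z))$ where $Z$ is the divisor of $s$. Here $S=\Sym^l\Sigma_c$.
\item If $l=0$ then each non-zero component of $s$ is an isomorphism. Here $S$ consists of two points if $L\not\simeq L^{-1}$, and
$S=\P^1$ if $L\simeq L^{-1}$.
\end{enumerate}
In all cases $\dim S\leq 2g-3$. The annihilators of the $P_s$ form a holomorphic subbundle of $S\times H^1(K^{-1}W)$ of rank $3g-3$,
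whose total space has dimension at most $5g-6$. Its projection to $H^1(K^{-1}W)$ is proper. By Remmert's proper mapping theorem
\cite[Ch.\ 10]{GR} the image is a closed analytic set of dimension at most $5g-6=6(g-1)-g$. Finally, the complement of a proper analytic
subset of a complex vector space is non-empty and connected.
\end{proof}

Note that for $l\geq 0$ a stable datum has $\xi_2\neq 0$, since otherwise $L$ would lift to $A$. Likewise $\xi_1\neq 0$ for $l\leq 0$.

\section{The structure of $\caM(\Sigma,\RH^4)$.}

By a \emph{smooth family} of data we mean a family of complex structures on $\Sigma$, $\bpartial$-operators on a fixed smooth line
bundle, and forms $\beta$, all depending smoothly on a finite dimensional parameter. We need the following consequence of the
implicit function theorem, which is proved in the appendix.

\begin{lem}\label{lem:smooth}
(a) In a smooth family of data stability is an open condition, and the harmonic metrics of the stable members vary smoothly.

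(b) In a smooth family of complex structures and irreducible representations, the condition that the equivariant harmonic map be an
immersion is open, and these immersions vary smoothly.
\end{lem}

\subsection{The parameter space.}
Fix $l$ with $|l|<2(g-1)$, and let $\caP_l\to\caT_g$ be the degree $l$ Picard variety of the universal curve. We recall its classical
properties (see \cite{EarE,Ear} and \cite[Ch.\ XXI]{ACG}). It is a connected complex manifold of dimension $4g-3$, whose points are the
classes of pairs $(c,L)$. Over each sufficiently small open set $U\subset\caP_l$ these pairs form a holomorphic family, the Poincar\'e
family, which is unique up to isomorphism locally in $U$. Every smooth family of pairs is locally isomorphic to the pullback of a
Poincar\'e family by a smooth map.

The dimensions in \eqref{eq:RR} are constant. So by Grauert's theorem \cite[Ch.\ 10]{GR} the spaces $H^0(K^2L^{\mp1})$ form holomorphic
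vector bundles over $U$, whose duals $\caH_1,\caH_2$ have fibres $H^1(K^{-1}L)$ and $H^1(K^{-1}L^{-1})$. The isomorphism classes of data
over $U$ are the orbits in $\caH_1\oplus\caH_2$ of the automorphisms of $L$,
\[
a\cdot(\xi_1,\xi_2)=(a\xi_1,a^{-1}\xi_2),\qquad a\in\Ct.
\]
Suppose $l\geq 0$. The map $(\xi_1,\xi_2)\mapsto([\xi_2],\xi_1\otimes\xi_2)$ identifies the set of orbits having $\xi_2\neq 0$ with the
total space of the vector bundle $\caH_1\otimes\caO(-1)$ over $\P\caH_2$. An isomorphism of Poincar\'e families is unique up to a
$\Ct$-valued function on the base, which acts trivially on orbits. These total spaces therefore glue to a complex manifold $\caV_l$, with
a holomorphic submersion onto $\caP_l$, and
\begin{equation}\label{eq:dim}
\dim\caV_l=(4g-3)+6(g-1)-1=10(g-1).
\end{equation}
For $l<0$ we define $\caV_l$ by exchanging the roles of $\xi_1$ and $\xi_2$.

A map into $\caV_l$ is smooth if and only if it is locally induced by a smooth family of data. Indeed, the fibre coordinates of $[\beta]$
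are the integrals $\int_\Sigma Q_W(\beta,\theta_j)$, where the $\theta_j$ are a local frame for the spaces $H^0(K^2W)$, and these vary
smoothly with $\beta$. In the other direction, take forms representing a basis of $H^1(K^{-1}W)$ at one point of $U$ and extend them
smoothly. The same integrals show that they represent a smooth frame of $\caH_1\oplus\caH_2$ nearby.

Every stable datum of degree $l$ defines a point of $\caV_l$. By Lemma \ref{lem:smooth}(a) these points form an open subset
$\caW_l\subset\caV_l$. The projection $\caW_l\to\caP_l$ is an open map to a connected space, and by Lemma \ref{lem:count} all its fibres are
non-empty and connected. Hence \emph{$\caW_l$ is a non-empty connected complex manifold of dimension $10(g-1)$.}

\subsection{The embedding.}
Let $\caW$ be the disjoint union of the $\caW_l$ for $|l|<2(g-1)$. By Lemma \ref{lem:stab} it contains the classes of all stable data.
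Inverting the bijection of Proposition \ref{prop:bij} gives a map
\[
\caF:\caW\to\caT_g\times\caR^*
\]
with image $\caM$.

\begin{thm}\label{thm:embed}
The map $\caF$ is a smooth embedding.
\end{thm}
\begin{proof}
By Lemma \ref{lem:smooth}(a) the connection $D$ varies smoothly in a smooth family of stable data. So does its holonomy, and therefore
$\caF$ is smooth.

Let $\caU\subset\caT_g\times\caR^*$ be the set of pairs whose equivariant harmonic map is an immersion, conformal or not, with stable
datum. It contains $\caM$. The normal bundle, its connection and the form \eqref{eq:beta} vary smoothly with the immersion and the
complex structure. So by both parts of Lemma \ref{lem:smooth} the set $\caU$ is open and $\dat:\caU\to\caW$ is smooth. By construction
\[
\dat\circ\caF=\mathrm{id}_{\caW}.
\]
Hence $d\caF$ is injective at every point, and $\caF$ is a homeomorphism onto its image.
\end{proof}

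\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:embed}, $\caM$ is an embedded submanifold diffeomorphic to $\caW$. It inherits a complex structure of dimension
$10(g-1)$, and its components are the $4g-5$ sets $\caF(\caW_l)$. By \eqref{eq:deg} and Lemma \ref{lem:full}, $\caF(\caW_l)$ is the set of
all linearly full equivariant minimal immersions with $\chi(T\Sigma^\perp)=l$.
\end{proof}

\begin{rem}
For $l>0$, Lemma \ref{lem:stab} asks that every line subbundle of the preimage of $L$ in $A$ have negative degree, and similarly for
$l<0$. So for $l\neq 0$ our $\caW_l$ is the complex manifold of that name in \cite[\S 4]{LofM}. For $l=0$, the proof of Lemma
\ref{lem:count} shows that stability means that $\xi_1,\xi_2$ are both non-zero and, whenever $L\simeq L^{-1}$, linearly independent.
The last condition is needed at all $2^{2g}$ such line bundles, and not only at the trivial one singled out in
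\cite[Lemma 4.2]{LofM}. With $\caW_0$ understood in this way, Theorem \ref{thm:embed} also recovers the parametrisation in
\cite[Thm 4.4]{LofM}.
\end{rem}

\appendix

\section{Proof of Lemma \ref{lem:smooth}.}

In each part we have a second order elliptic equation $N(s,u)=0$ for a section $u$ of a fixed vector bundle over $\Sigma$. It depends
smoothly on the parameter $s$, and $N(0,0)=0$. Its linearisation $J$ in $u$ at $(0,0)$ is elliptic and formally self-adjoint. If
$\ker J=0$ then $J:C^{2,\alpha}\to C^{0,\alpha}$ is an isomorphism, and the implicit function theorem with elliptic regularity gives
solutions $u_s$ for small $s$, jointly smooth in $s$ and the point of $\Sigma$.

(a) Suppose the datum at $s=0$ is stable, with harmonic metric $h$ and flat connection $D$. Identify the nearby smooth bundles $E_s$ with
$E_0$, respecting the trivialisations of their determinants. For a trace-free $h$-Hermitian endomorphism $u$, let $N(s,u)$ be the
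$2$-form $i(F_\nabla+[\Phi,\Phi^*])$ computed with the metric $h$ for the Higgs bundle $(e^u\bpartial_{E_s}e^{-u},e^u\Phi_se^{-u})$. It is
trace-free and Hermitian, and it vanishes exactly when $h(e^u\cdot,e^u\cdot)$ is harmonic for $(E_s,\Phi_s)$. Differentiation gives
\[
Ju=i\big(d^\nabla(\nabla^{1,0}u-\nabla^{0,1}u)+[[u,\Phi],\Phi^*]-[\Phi,[u,\Phi^*]]\big),
\]
and so
\[
\int_\Sigma\tr(u\,Ju)=\|\nabla u\|^2_{L^2}+\|[\Phi+\Phi^*,u]\|^2_{L^2}.
\]
If $Ju=0$ then $Du=0$. Since $D$ is irreducible $u$ is a scalar, hence zero. We obtain a smooth family of harmonic metrics of determinant
one. Their flat connections are irreducible for small $s$, because irreducibility is an open condition. By Theorem \ref{thm:HS} the nearby
data are stable, and these are their harmonic metrics.

(b) Suppose the harmonic map $f$ at $s=0$ is an immersion. Identify the nearby flat $\R^{4,1}$-bundles isometrically with a fixed bundle
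over $\Sigma$, so that only the flat connection varies, and choose conformal metrics on $\Sigma$ depending smoothly on $s$. Equivariant
maps become sections of a fixed bundle of hyperboloids, and can be written as $\exp_f u$ with $u$ a section of $f^*T\RH^4$. Let $N(s,u)$ be
minus the tension field of $\exp_fu$, parallel transported back to $f$ along the geodesics in the fibres. Then $J$ is the Jacobi operator.
As the curvature of $\RH^4$ is $-1$,
\[
\int_\Sigma\h{Ju}{u}=\int_\Sigma\big(|\nabla u|^2+|u\wedge df|^2\big).
\]
If $Ju=0$ then $u\wedge df=0$, and since $df$ has rank two this gives $u=0$. We obtain a smooth family of equivariant harmonic maps, which
are immersions for small $s$. By uniqueness they are the harmonic maps of the given family. \qed

\end{document}
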